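\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\allowdisplaybreaks

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cP}{\mathcal P}
\newcommand{\cW}{\mathcal W}
\newcommand{\eps}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\andf}{\quad\hbox{and}\quad}

\begin{document}
\title[The two-fluid Euler--Maxwell system]
{Global smooth solutions to the two-fluid Euler--Maxwell system, and the Hall-MHD limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the three-dimensional incompressible Euler--Maxwell system for ions and electrons coupled by friction, of which Hall-magnetohydrodynamics is a singular limit.

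For axisymmetric data with poloidal velocities and toroidal magnetic field, we prove that there is a unique global smooth solution. The data may be arbitrarily large, there is no viscosity, and no condition is imposed on the speed of light. We deduce that the inviscid resistive Hall-MHD system approximates the two-fluid system on every bounded time interval, with an explicit rate and with no relation between the electron mass and the speed of light.

The proof uses an extended formulation from which the Lorentz force is absent. The remaining coupling is critical at the symmetry axis. We control it by a smoothing effect of the wave equation, combined with a logarithmic regularity estimate for transport by Sobolev vector fields.
\end{abstract}

\maketitle

\section{Introduction}

This paper deals with a plasma made of two incompressible inviscid fluids, ions and electrons, filling $\R^3.$ Its evolution is governed by the two-fluid Euler--Maxwell system
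\begin{align}
&\partial_tu+u\cdot\nabla u+\nabla P=cE+u\times B-\eta J,\label{1.1}\\
&\eps(\partial_tv+v\cdot\nabla v)+\nabla Q=-cE-v\times B+\eta J,\label{1.2}\\
&c^{-1}\partial_tE=\nabla\times B-J,\qquad c^{-1}\partial_tB=-\nabla\times E,\label{1.3}\\
&J=u-v,\qquad \dv u=\dv v=\dv E=\dv B=0,\label{1.4}
\end{align}
together with the initial condition
\begin{equation}\label{1.5}
(u,v,E,B)|_{t=0}=(u_0,v_0,E_0,B_0).
\end{equation}
Here $u$ and $v$ are the velocities of the ions and of the electrons, $P$ and $Q$ are their pressures, $(E,B)$ is the electromagnetic field and $J$ is the current. The parameter $\eps>0$ is the mass ratio and $c>0$ is the speed of light. The coefficient $\eta\geq0$ measures the friction between the two species, which is the origin of resistivity. The other physical constants play no role below and are set equal to $1.$

\medbreak
If one formally lets $\eps\to0$ and $c\to\infty,$ then \eqref{1.2} turns into the generalized Ohm's law, and one arrives at the inviscid Hall-MHD system
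\begin{equation}\label{HMHD}
\left\{\begin{aligned}
&\partial_t\bar u+\bar u\cdot\nabla\bar u+\nabla\bar P=(\nabla\times\bar B)\times\bar B,\\
&\partial_t\bar B=\nabla\times\bigl((\bar u-\nabla\times\bar B)\times\bar B\bigr)+\eta\Delta\bar B,\\
&\dv\bar u=\dv\bar B=0.
\end{aligned}\right.
\end{equation}
A formal derivation of Hall-MHD from two-fluid equations was given by Acheritogaray, Degond, Frouvelle and Liu in \cite{ADFL}. Rigorous limits starting from viscous models may be found in \cite{AIM,PWX}.

\medbreak
Little is known about large smooth solutions of fluid models that retain the full Maxwell equations. For the \emph{viscous} version of \eqref{1.1}--\eqref{1.4}, Giga, Ibrahim, Shen and Yoneda \cite{GISY} proved global well-posedness in dimension two. In dimension three they obtained weak solutions, and strong solutions for short times or small data. For the compressible frictionless system, Guo, Ionescu and Pausader \cite{GIP} constructed small global solutions with vanishing generalized vorticities.

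More attention has been paid to one-fluid models, in which \eqref{1.2} is replaced by a plain Ohm's law. The planar viscous case was solved by Masmoudi \cite{Ma}. Ars\'enio and Houamed \cite{AH} obtained global planar solutions without viscosity, provided $c$ is large compared with the data (see \cite{Ho} for recent developments). The closest result to ours is due to Ars\'enio, Hassainia and Houamed \cite{AHH}. It gives global axisymmetric solutions in $\R^3,$ in the symmetry class considered below, for a \emph{viscous} fluid and for $c$ \emph{large compared with the data}. Conditions on $c$ are natural in those models: through Ohm's law, the term $u\times B$ acts as a potential in Maxwell's equations, and it amplifies waves wherever the fluid is faster than light. To our knowledge, no large data global regularity theorem was available for a three-dimensional inviscid resistive plasma coupled with the full Maxwell equations, for any value of $c.$

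\medbreak
Our aim is to prove such a theorem for \eqref{1.1}--\eqref{1.4}, for all values of the parameters. We start from an idea of Danchin and Tan \cite{DT}. In their study of Hall-MHD in critical spaces, they enlarge the set of unknowns so as to lower the order of the coupling, and they use the electron velocity to make the worst term cancel. We apply the same principle to the two-fluid system. Once a vorticity attached to each of the two velocities is added to the unknowns, the Lorentz force disappears, and the magnetic field solves a wave equation in which the velocities no longer act as potentials.

\medbreak\noindent{\bf Notation.}
We use cylindrical coordinates $(r,\theta,z)$ and the frame $(e_r,e_\theta,e_z).$ A vector field is called \emph{poloidal} if it has the form $f^r(r,z)e_r+f^z(r,z)e_z,$ and \emph{toroidal} if it has the form $f^\theta(r,z)e_\theta.$ For toroidal $f,$ we set
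$$[f]:=f^\theta/r.$$
Unless otherwise stated, all norms refer to Lebesgue measure on $\R^3.$ We write $L^p_T(X)$ for $L^p(0,T;X),$ $L^{3,1}$ for the Lorentz space and $\cP$ for the Leray projector. The homogeneous and inhomogeneous Littlewood--Paley blocks, built from radial cut-offs as in \cite{BCD}, are denoted by $\dot\Delta_j$ and $\Delta_j,$ and $\|f\|_{B^0_{2,1}}:=\sum_{j\geq-1}\|\Delta_jf\|_{L^2}.$ The letter $C$ stands for constants whose value may vary.

\section{Main results}

We consider fields with the following structure:
\begin{equation}\label{sym}
u,\ v\ \hbox{and}\ E\ \hbox{are poloidal, and}\ B\ \hbox{is toroidal.}
\end{equation}
For the Euler equations, this is the setting of the theorem of Ukhovskii and Yudovich \cite{UY}. Our main result extends that theorem to the two-fluid system.

\begin{theorem}\label{Th1}
Let $\eps>0,$ $c>0$ and $\eta\geq0,$ and let $s\geq3$ be an integer. Let $(u_0,v_0,E_0,B_0)$ be divergence free fields in $H^s$ satisfying \eqref{sym}. Then \eqref{1.1}--\eqref{1.5} has a unique global solution
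$$(u,v,E,B)\in\cC(\R_+;H^s).$$
It satisfies \eqref{sym} for all time, and
\begin{equation}\label{energy}
\|(u,\sqrt\eps\,v,E,B)(t)\|_{L^2}^2+2\eta\int_0^t\|J\|_{L^2}^2\,d\tau
=\|(u_0,\sqrt\eps\,v_0,E_0,B_0)\|_{L^2}^2.
\end{equation}
\end{theorem}

\begin{remark}
When $\eta=0,$ the limit system \eqref{HMHD} develops singularities in this very class \cite{CW,JKL}. Theorem \ref{Th1} shows that they do not occur in the two-fluid system, however small the electron mass.
\end{remark}

\begin{remark}
The assumption \eqref{sym} is essential in our proof. Some restriction of this kind is to be expected, since the system contains the Euler equations (take $u=v$ and $E=B=0$). We also use $\eps>0$ in an essential way. In particular, we do not remove the condition on $c$ for the one-fluid models of \cite{AHH,AH}.
\end{remark}

As the two-fluid solutions are global, they can be compared with those of \eqref{HMHD} on long time intervals.

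\begin{theorem}\label{Th2}
Let $\eta>0.$ Let $(\bar u,\bar B)\in\cC([0,T];H^4)$ solve \eqref{HMHD}, with poloidal initial velocity $u_0$ and toroidal initial magnetic field $B_0.$ For $0<\eps\leq1\leq c,$ let $(u,v,E,B)$ be the global solution of \eqref{1.1}--\eqref{1.4} with data $(u_0,\,u_0-\nabla\times B_0,\,0,\,B_0).$ Then
\begin{equation}\label{rate}
\|(u-\bar u,E,B-\bar B)\|_{L^\infty_T(L^2)}+\|J-\nabla\times\bar B\|_{L^2_T(L^2)}\leq C\Bigl(\eps+\frac1c\Bigr),
\end{equation}
where $C$ does not depend on $\eps$ and $c.$
\end{theorem}

\begin{remark}
Li and Pan \cite{LP} proved that an axisymmetric solution of \eqref{HMHD} with $\eta>0,$ toroidal magnetic field and data in all Sobolev spaces stays smooth as long as $\int_0^t\|\nabla\times(\bar u^\theta e_\theta)\|_{L^\infty}d\tau$ is finite. Here $\bar u^\theta=0.$ Hence \eqref{rate} holds for every $T>0$ if $u_0$ and $B_0$ belong to all Sobolev spaces.
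\end{remark}

Let us derive the formulation on which Theorem \ref{Th1} is based. We introduce the additional unknowns
$$\Omega_u:=\nabla\times u+B\andf\Omega_v:=\nabla\times v-\eps^{-1}B.$$
These are the generalized vorticities of plasma physics. They are used in \cite{GIP}, and $\Omega_u$ appears in \cite{CW}. The curl of the current is a linear combination of $\Omega_u,$ $\Omega_v$ and $B$:
\begin{equation}\label{S}
S:=\nabla\times J=\Omega_u-\Omega_v-\kappa B,\qquad\kappa:=1+\eps^{-1}.
\end{equation}
Take the curl of \eqref{1.1} and \eqref{1.2}, use that $c\nabla\times E=-\partial_tB,$ and eliminate $E$ from \eqref{1.3}. This yields the \emph{extended system}
\begin{equation}\label{ext}
\left\{\begin{aligned}
&\partial_t\Omega_u-\nabla\times(u\times\Omega_u)=-\eta S,\\
&\partial_t\Omega_v-\nabla\times(v\times\Omega_v)=\eps^{-1}\eta S,\\
&c^{-2}\partial_t^2B-\Delta B=S.
\end{aligned}\right.
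\end{equation}
Under \eqref{sym}, the fields $\Omega_u,$ $\Omega_v$ and $S$ are toroidal, and the first two equations read
\begin{equation}\label{Om}
(\partial_t+u\cdot\nabla)\Omega_u^\theta=\frac{u^r}r\Omega_u^\theta-\eta S^\theta,\qquad
(\partial_t+v\cdot\nabla)\Omega_v^\theta=\frac{v^r}r\Omega_v^\theta+\frac\eta\eps S^\theta.
\end{equation}
Set $\zeta_u:=[\Omega_u],$ $\zeta_v:=[\Omega_v],$ $\Gamma:=[B]$ and $\sigma:=[S]=\zeta_u-\zeta_v-\kappa\Gamma.$ Dividing \eqref{Om} by $r$ removes the stretching terms:
\begin{equation}\label{zeta}
(\partial_t+u\cdot\nabla)\zeta_u=-\eta\sigma,\qquad(\partial_t+v\cdot\nabla)\zeta_v=\eps^{-1}\eta\sigma.
\end{equation}
The usual vorticities are recovered from
\begin{equation}\label{vort}
[\nabla\times u]=\zeta_u-\Gamma\andf[\nabla\times v]=\zeta_v+\eps^{-1}\Gamma.
\end{equation}

The difficulty lies in the term $\Gamma=B^\theta/r$ that friction brings into \eqref{zeta}, because electromagnetic waves may focus on the axis. To bound the stretching rates $u^r/r$ and $v^r/r,$ one needs the quantities \eqref{vort} in $L^{3,1},$ as in \cite{AHK,Da}. When $S$ is square integrable, the energy estimate for the wave equation gives only $\Gamma\in L^2.$ We shall see that $\Gamma$ gains half a derivative after integration in time. This gives $\Gamma\in L^3,$ which has the right scaling but still misses $L^{3,1}.$ The gap is closed by showing that $\zeta_u$ and $\zeta_v$ keep a logarithmic amount of regularity, at a stage where the velocities are only known to be bounded in $W^{1,4}.$

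\medbreak
Section \ref{s:wave} contains the estimates for the wave equation. Theorem \ref{Th1} is proved in Section \ref{s:global}, and Theorem \ref{Th2} in Section \ref{s:limit}. The local theory and the lemmas on axisymmetric fields and on flows are gathered in the Appendix.

\section{A smoothing effect for toroidal waves}\label{s:wave}

Let $f$ be toroidal and $\gamma:=[f],$ so that $f=\gamma\,(-x_2,x_1,0).$ At the point $(r,0,z),$ we have $\partial_2f_1=-\gamma,$ $\partial_2^2f_2=\partial_r\gamma$ and $\partial_2\partial_3f_1=-\partial_z\gamma.$ Hence, by rotational invariance,
\begin{equation}\label{quot}
|[f]|\leq|\nabla f|\andf|\nabla[f]|\leq C|\nabla^2f|.
\end{equation}
So dividing by $r$ costs one derivative. For a solution of the wave equation, it costs only half a derivative on average in time. The next lemma is a smoothing estimate of Kato type. Proving such estimates with the Hankel transform is a standard device, see e.g. \cite{BPST}.

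\begin{lemma}\label{L:smooth}
Let $f$ be toroidal and $\gamma(t):=[e^{it|D|}f].$ Then
\begin{equation}\label{sm0}
\|\gamma\|_{L^2(\R;L^2)}\leq C\|f\|_{\dot H^{1/2}}\andf\|\nabla\gamma\|_{L^2(\R;L^2)}\leq C\|f\|_{\dot H^{3/2}}.
\end{equation}
Furthermore,
\begin{equation}\label{sm1}
\|\gamma\|_{L^2(\R;\dot H^{1/2})}\leq C\|f\|_{\dot H^1}\andf
\|\gamma\|_{L^2(\R;L^{3,1})}\leq C\sum_{j\in\Z}2^j\|\dot\Delta_jf\|_{L^2}.
\end{equation}
\end{lemma}

\begin{proof}
On toroidal fields, $\Delta$ acts on the component $f^\theta$ as $\partial_r^2+r^{-1}\partial_r-r^{-2}+\partial_z^2.$ This operator is diagonalized by the Fourier transform in $z$ and the Hankel transform of order one in $r.$ Denoting by $\cJ_n$ the Bessel functions and setting $\lambda:=\sqrt{\rho^2+k^2},$ we thus have
$$\gamma(t,r,z)=\int_\R\int_0^\infty e^{i(t\lambda+kz)}\,\frac{\cJ_1(r\rho)}r\,\tilde f(\rho,k)\,\rho\,d\rho\,dk,$$
where $\|f\|_{\dot H^a}^2=C\iint\lambda^{2a}|\tilde f|^2\rho\,d\rho\,dk.$ By density, we may assume that $\tilde f$ is smooth and compactly supported in $\{\rho>0\}.$

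For fixed $k,$ we have $\rho\,d\rho=\lambda\,d\lambda.$ Applying Plancherel's theorem in the variables $(t,z),$ we get for each $r>0,$
$$\iint|\gamma|^2\,dt\,dz=4\pi^2\iint\frac{\cJ_1(r\rho)^2}{r^2}\,\lambda\,|\tilde f|^2\rho\,d\rho\,dk.$$
Integrate with respect to $r\,dr$ and use $\int_0^\infty\cJ_n(y)^2y^{-1}dy=1/(2n).$ This gives the first inequality of \eqref{sm0}. The second one is obtained in the same way, since $\partial_z$ multiplies $\tilde f$ by $ik,$ and $\partial_r(\cJ_1(r\rho)/r)=-\rho\,\cJ_2(r\rho)/r.$

To prove \eqref{sm1}, note that $\dot\Delta_jf$ is toroidal. Let $\gamma_j:=[e^{it|D|}\dot\Delta_jf]$ and $a_j:=2^j\|\dot\Delta_jf\|_{L^2}.$ By \eqref{sm0},
\begin{equation}\label{smj}
\|\gamma_j\|_{L^2(\R;L^2)}\leq C2^{-j/2}a_j\andf\|\nabla\gamma_j\|_{L^2(\R;L^2)}\leq C2^{j/2}a_j.
\end{equation}
Using the first bound if $l\leq j$ and the second one if $l>j,$ we find that
$$2^{l/2}\|\dot\Delta_l\gamma_j\|_{L^2(\R;L^2)}\leq C2^{-|l-j|/2}a_j.$$
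Summing over $j$ and taking the $\ell^2$ norm in $l$ gives the first inequality of \eqref{sm1}. Finally, we have
\begin{equation}\label{lor}
\|g\|_{L^{3,1}}\leq C\|g\|_{L^2}^{1/2}\|g\|_{L^6}^{1/2}\leq C\|g\|_{L^2}^{1/2}\|\nabla g\|_{L^2}^{1/2}.
\end{equation}
Hence \eqref{smj} implies that $\|\gamma_j\|_{L^2(\R;L^{3,1})}\leq Ca_j,$ and it remains to sum over $j.$
\end{proof}

The solution of $c^{-2}\partial_t^2w-\Delta w=F$ with null data is
$$\cW F(t):=c\int_0^t\frac{\sin(c(t-\tau)|D|)}{|D|}F(\tau)\,d\tau.$$

\begin{proposition}\label{P:wave}
Let $T>0$ and let $F(t)$ be toroidal for all $t.$ There is a constant $C$ depending only on $c$ and $T$ such that, for all $t\leq T,$
\begin{align}
\|[\cW F](t)\|_{L^2}\leq\|\nabla\cW F(t)\|_{L^2}&\leq C\|F\|_{L^1_t(L^2)},\label{w1}\\
\|[\cW F]\|_{L^2_t(H^{1/2})}&\leq C\|F\|_{L^1_t(L^2)},\label{w2}\\
\|[\cW F]\|_{L^2_t(L^{3,1})}&\leq C\|F\|_{L^1_t(B^0_{2,1})},\label{w3}\\
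\|\cW F(t)\|_{L^\infty}&\leq C\|F\|_{L^1_t(L^\infty)}.\label{w4}
\end{align}
\end{proposition}

\begin{proof}
Inequality \eqref{w1} follows from Plancherel's theorem and \eqref{quot}, and \eqref{w4} from Kirchhoff's formula. To get \eqref{w2}, apply Minkowski's inequality to the integral defining $\cW F,$ then the first part of \eqref{sm1} to $f=|D|^{-1}F(\tau),$ and combine with \eqref{w1}.

In the same way, the second part of \eqref{sm1} gives \eqref{w3} for $F-\Delta_{-1}F.$ For the low frequencies, \eqref{w1} and Bernstein's inequality bound $\nabla\cW\Delta_{-1}F$ in $L^\infty_t(H^1)$ by $C\|F\|_{L^1_t(L^2)},$ and we conclude by \eqref{quot} and \eqref{lor}.
\end{proof}

\section{Global existence for large axisymmetric data}\label{s:global}

This section is devoted to Theorem \ref{Th1}. Let $(u,v,E,B)$ be the maximal solution given by Proposition \ref{P:local}. It satisfies \eqref{sym} and \eqref{energy}. We assume that its lifespan $T$ is finite, and we shall contradict the continuation criterion \eqref{bkm}.

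From now on, $C$ may depend on the data and on $\eps,$ $c,$ $\eta$ and $T.$ All computations are made on $[0,t]$ with $t<T,$ and the constants are independent of $t.$ We write $\Omega:=(\Omega_u,\Omega_v)$ and $\zeta:=(\zeta_u,\zeta_v).$ By \eqref{quot}, the functions $\zeta$ and $\Gamma$ belong to $\cC([0,T);H^1),$ so that all the norms used below are finite on $[0,t].$

\medbreak
Two observations will be used repeatedly. The first one concerns \eqref{zeta}. Let $\Phi^u_{t,\tau}(x)$ be the position at time $\tau$ of the trajectory of $u$ that is at $x$ at time $t.$ The map $\Phi^u_{t,\tau}$ preserves Lebesgue measure and leaves the axis invariant, and
$$\zeta_u(t)=\zeta_u(0)\circ\Phi^u_{t,0}-\eta\int_0^t\sigma(\tau)\circ\Phi^u_{t,\tau}\,d\tau.$$
A similar formula holds for $\zeta_v.$ Suppose that $X$ is a Banach function space, with $H^1\hookrightarrow X,$ on which composition with the maps $\Phi^u_{t,\tau}$ and $\Phi^v_{t,\tau}$ is uniformly bounded. As $\sigma=\zeta_u-\zeta_v-\kappa\Gamma,$ Gronwall's lemma gives
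\begin{equation}\label{transport}
\|\zeta(t)\|_X\leq C\Bigl(1+\int_0^t\|\Gamma\|_X\,d\tau\Bigr).
\end{equation}
This applies at once to $X=L^2,$ $L^3$ and $L^{3,1}.$

The second one concerns $B.$ We have $B=B^L+\cW S,$ where $B^L$ is the free wave with data $(B_0,-c\nabla\times E_0).$ The field $B^L$ is bounded in $H^3,$ and thus $[B^L]$ is bounded in $H^1.$ Fix a smooth function $\chi(r)$ equal to $1$ for $r\leq1+cT$ and to $0$ for $r\geq2+cT,$ and set
$$\Gamma^\flat:=[B^L+\cW(\chi S)].$$
By finite speed of propagation, $\Gamma=\Gamma^\flat$ for $r\leq1.$ Therefore
\begin{equation}\label{split}
|\Gamma|\leq|\Gamma^\flat|+\mathbf 1_{\{r\geq1\}}|B|.
\end{equation}
The advantage of the cut-off is that
\begin{equation}\label{chiS}
\chi S=\sigma\,V,\quad\hbox{where }\ V:=\chi\,(-x_2,x_1,0)\ \hbox{ is bounded and Lipschitz.}
\end{equation}

\medbreak\noindent\textbf{First step: $L^2$ bounds for $\zeta$ and $\Gamma$.}

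By \eqref{split}, \eqref{energy}, \eqref{w1} and \eqref{chiS},
$$\|\Gamma(t)\|_{L^2}\leq C+C\int_0^t\|\sigma\|_{L^2}\,d\tau\leq C+C\int_0^t\|(\zeta,\Gamma)\|_{L^2}\,d\tau.$$
Adding \eqref{transport} with $X=L^2$ and applying Gronwall's lemma, we get
\begin{equation}\label{step1}
\|(\zeta,\Gamma)\|_{L^\infty_T(L^2)}\leq C.
\end{equation}
Hence $\chi S$ is bounded in $L^\infty_T(L^2).$ Then \eqref{w2} and the embedding $H^{1/2}\hookrightarrow L^3$ give
\begin{equation}\label{step1b}
\|\Gamma^\flat\|_{L^2_T(L^3)}\leq C.
\end{equation}

\medbreak\noindent\textbf{Second step: Enstrophy and critical bounds.}

Let
$$N(t):=1+\sup_{\tau\leq t}\|(\Omega,\nabla B)(\tau)\|_{L^2}.$$
By \eqref{energy} and \eqref{S}, we have $\|(u,v,B)(t)\|_{H^1}+\|S(t)\|_{L^2}\leq CN(t).$ So \eqref{Om} and \eqref{w1} imply that
\begin{equation}\label{N}
N(t)\leq C+C\int_0^t\bigl(\|(u,v)\|_{L^6}\|\zeta\|_{L^3}+N\bigr)\,d\tau.
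\end{equation}
We claim that the product in the integral is at most $CN.$ On the one hand, by \eqref{GN} with $p=3$ and \eqref{energy}, the norm of $B$ in $L^3(r\geq1)$ is at most $CN^{1/3}.$ Combining \eqref{transport}, \eqref{split} and \eqref{step1b}, we deduce that
\begin{equation}\label{z3}
\|\zeta(t)\|_{L^3}\leq CN(t)^{1/3}.
\end{equation}
On the other hand, \eqref{GN} with $p=6$ bounds $u$ in $L^6(r\geq1)$ by $CN^{2/3}.$ Near the axis, let $\phi(r)$ be a smooth function equal to $1$ for $r\leq1$ and to $0$ for $r\geq2.$ Sobolev's inequality, \eqref{vort} and \eqref{step1} give
$$\begin{aligned}
\|\phi u\|_{L^6}&\leq C\bigl(\|\nabla\times(\phi u)\|_{L^2}+\|\dv(\phi u)\|_{L^2}\bigr)\\
&\leq C\bigl(\|u\|_{L^2}+\|[\nabla\times u]\|_{L^2}\bigr)\leq C.
\end{aligned}$$
The same arguments apply to $v.$ Thus $\|(u,v)\|_{L^6}\leq CN^{2/3},$ which proves the claim.

It follows from \eqref{N} and Gronwall's lemma that $N$ is bounded. In particular $S$ is bounded in $L^\infty_T(L^2),$ and we may apply \eqref{w2} without any cut-off. Together with \eqref{z3}, this yields
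\begin{equation}\label{step2}
\|B\|_{L^\infty_T(H^1)}+\|\zeta\|_{L^\infty_T(L^3)}+\|\Gamma\|_{L^2_T(H^{1/2})}\leq C.
\end{equation}

\medbreak\noindent\textbf{Third step: $L^4$ bounds for the vorticities.}

Let $\ell(r):=1+\max(0,-\log r).$ By \eqref{vort}, \eqref{step1} and \eqref{step2}, the functions $[\nabla\times u]$ and $[\nabla\times v]$ are bounded in $L^2_T(L^2\cap L^3).$ Inequality \eqref{BS2} thus provides a function $m(t)\geq1$ such that
\begin{equation}\label{stretch}
\frac{|u^r|+|v^r|}r\leq m(t)\,\ell(r)^{2/3}\andf\int_0^Tm\,dt\leq C.
\end{equation}
The stretching rates may be unbounded near the axis, but they grow more slowly than $\ell.$ They can therefore be absorbed by a weight that weakens with time. We set
$$\delta:=\Bigl(4\int_0^Tm\,dt\Bigr)^{-1},\qquad a(t):=\frac14-\delta\int_0^tm\,d\tau\andf w:=e^{a(t)\ell(r)}.$$
Then $0\leq a\leq1/4,$ whence $1\leq w\leq C(1+r^{-1/4}).$ Along the trajectories of $u$ that lie off the axis, $\ell$ varies at a rate at most $|u^r|/r.$ So \eqref{Om} and \eqref{stretch} imply that
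$$\begin{aligned}
(\partial_t+u\cdot\nabla)|w\Omega_u|&\leq m\bigl(2\ell^{2/3}-\delta\ell\bigr)|w\Omega_u|+\eta|wS|\\
&\leq Cm|w\Omega_u|+\eta|wS|.
\end{aligned}$$
A similar inequality holds for $w\Omega_v.$ Integrating along the flows, taking $L^4$ norms and using \eqref{S}, we obtain
$$\|w\Omega(t)\|_{L^4}\leq\|w\Omega(0)\|_{L^4}+C\int_0^t\bigl(m\|w\Omega\|_{L^4}+\|wB\|_{L^4}\bigr)\,d\tau.$$
Now, any toroidal field $f$ satisfies
$$\|r^{-1/4}f\|_{L^4}^4=\int|f|^3\,|[f]|\,dx\leq\|f\|_{L^6}^3\|[f]\|_{L^2}\leq C\|f\|_{H^1}^4.$$
Hence $\|w\Omega(0)\|_{L^4}$ is finite, and $\|wB\|_{L^4}\leq C$ by \eqref{step2}. Gronwall's lemma shows that $\Omega$ is bounded in $L^\infty_T(L^4).$ So is $B,$ and the Calder\'on--Zygmund inequality gives
\begin{equation}\label{step3}
\|(\nabla u,\nabla v)\|_{L^\infty_T(L^4)}\leq C.
\end{equation}

\medbreak\noindent\textbf{Fourth step: Logarithmic regularity and Lorentz bounds.}

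Let $Y$ be the space of functions for which the norm
\begin{equation}\label{Y}
\|f\|_Y:=\|f\|_{L^2}+\|f\|_{L^3}+\sup_{0<|h|<1/2}\bigl|\log|h|\bigr|^{2/3}\,\|f(\cdot+h)-f\|_{L^2}
\end{equation}
is finite. By \eqref{step3} and Lemma \ref{L:flow}, composition with the flows of $u$ and $v$ is uniformly bounded on $Y.$ Since $H^{1/2}\hookrightarrow Y,$ Inequalities \eqref{transport} and \eqref{step2} imply that
$$\|\zeta\|_{L^\infty_T(Y)}+\|\sigma\|_{L^2_T(Y)}\leq C.$$
Using \eqref{chiS} and the first part of Lemma \ref{L:flow}, we deduce that $\chi S$ is bounded in $L^1_T(B^0_{2,1}).$ Then \eqref{w3} bounds $\Gamma^\flat$ in $L^2_T(L^{3,1}).$ Moreover, $B$ is bounded in $L^\infty_T(L^{3,1})$ by \eqref{lor} and \eqref{step2}. Therefore \eqref{split}, and then \eqref{transport} with $X=L^{3,1},$ give
$$\|\Gamma\|_{L^2_T(L^{3,1})}+\|\zeta\|_{L^\infty_T(L^{3,1})}\leq C.$$
In view of \eqref{vort} and \eqref{BS1}, we conclude that
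\begin{equation}\label{step4}
\int_0^T\Bigl\|\Bigl(\frac{u^r}r,\frac{v^r}r\Bigr)\Bigr\|_{L^\infty}dt\leq C.
\end{equation}

\medbreak\noindent\textbf{Fifth step: Uniform bounds and conclusion.}

Integrating \eqref{Om} along the flows, and using \eqref{w4} and \eqref{S}, we get
$$\|(\Omega,B)(t)\|_{L^\infty}\leq C+C\int_0^t\Bigl(1+\Bigl\|\Bigl(\frac{u^r}r,\frac{v^r}r\Bigr)\Bigr\|_{L^\infty}\Bigr)\|(\Omega,B)\|_{L^\infty}\,d\tau.$$
By \eqref{step4} and Gronwall's lemma, $\Omega$ and $B$ are bounded on $[0,T)\times\R^3.$ So are $\nabla\times u$ and $\nabla\times v.$ This contradicts \eqref{bkm}. Hence $T=\infty,$ and Theorem \ref{Th1} is proved.\hfill$\square$

\begin{remark}
Consider planar flows, with $u,$ $v,$ $E$ horizontal and $B$ vertical. There is no stretching in that case, and \eqref{w4} follows from Poisson's formula. So the fifth step alone gives global regularity, for all $c.$ We recall that a planar two-fluid system has been studied by Z. Hassainia and H. Houamed. We have not been able to consult their work, and we claim no novelty for this remark.
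\end{remark}

\section{Convergence to the Hall-MHD system}\label{s:limit}

We prove Theorem \ref{Th2} by the classical relative energy method. As in \cite{DT}, we attach to the solution of \eqref{HMHD} its current and its electron velocity. We also attach to it an electric field:
$$\bar J:=\nabla\times\bar B,\qquad\bar v:=\bar u-\bar J\andf\bar e:=\cP(\eta\bar J-\bar v\times\bar B).$$
Let $R:=\partial_t\bar v+\bar v\cdot\nabla\bar v.$ Since $(\bar u,\bar B)\in\cC([0,T];H^4),$ the fields $\bar u$ and $\bar v$ are bounded in $W^{1,\infty},$ while $R,$ $\bar e$ and $\partial_t\bar e$ are bounded in $L^2.$

The induction equation reads $\partial_t\bar B=-\nabla\times\bar e,$ and we have $\bar J\times\bar B=\bar u\times\bar B-\bar v\times\bar B.$ Hence, for suitable pressures, $(\bar u,\bar v,\bar e/c,\bar B)$ solves \eqref{1.1}--\eqref{1.4} up to two errors. These are $\eps R$ on the right-hand side of \eqref{1.2}, and $c^{-2}\partial_t\bar e$ on the right-hand side of the first equation of \eqref{1.3}.

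Let $(\delta u,\delta v,\delta E,\delta B):=(u-\bar u,\,v-\bar v,\,E-\bar e/c,\,B-\bar B),$ and set
$$\delta J:=\delta u-\delta v=J-\bar J\andf\cH:=\|(\delta u,\sqrt\eps\,\delta v,\delta E,\delta B)\|_{L^2}^2.$$
We write $u\times B-\bar u\times\bar B=\delta u\times B+\bar u\times\delta B,$ and likewise for $v.$ The terms $\delta u\times B$ and $\delta v\times B$ are orthogonal to $\delta u$ and $\delta v,$ respectively. The terms carrying a factor $c$ cancel, as they do in \eqref{energy}. We are left with
$$\begin{aligned}
\frac12\cH'+\eta\|\delta J\|_{L^2}^2
&=\int\bigl((\bar u\times\delta B)\cdot\delta u-(\bar v\times\delta B)\cdot\delta v\bigr)\,dx\\
&\quad-\int\bigl((\delta u\cdot\nabla\bar u)\cdot\delta u+\eps(\delta v\cdot\nabla\bar v)\cdot\delta v\bigr)\,dx\\
&\quad-\int\bigl(\eps R\cdot\delta v+c^{-1}\partial_t\bar e\cdot\delta E\bigr)\,dx.
\end{aligned}$$
The functional $\cH$ does not control $\delta v$ uniformly in $\eps.$ However, $\|\delta v\|_{L^2}\leq\cH^{1/2}+\|\delta J\|_{L^2},$ and the last term can be absorbed by the friction. Young's inequality thus gives
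$$\cH'+\eta\|\delta J\|_{L^2}^2\leq C\bigl(\cH+\eps^2+c^{-2}\bigr),$$
with $C$ independent of $\eps$ and $c.$ Our choice of data ensures that $\cH(0)=c^{-2}\|\bar e(0)\|_{L^2}^2.$ Inequality \eqref{rate} now follows from Gronwall's lemma and from the bound $\|E\|_{L^2}\leq\|\delta E\|_{L^2}+C/c.$\hfill$\square$

\appendix
\section{Local theory, axisymmetric fields and flows}

We begin with the local theory, which is the same as for the Euler equations.

\begin{proposition}\label{P:local}
Let $s\geq3$ be an integer. For divergence free data in $H^s,$ Problem \eqref{1.1}--\eqref{1.5} has a unique maximal solution $U=(u,v,E,B)$ in $\cC([0,T);H^s).$ It satisfies \eqref{energy}, and it satisfies \eqref{sym} if the data do. If $T$ is finite, then
\begin{equation}\label{bkm}
\int_0^T\|(\nabla\times u,\nabla\times v,B)\|_{L^\infty}\,dt=\infty.
\end{equation}
\end{proposition}

\begin{proof}
The Maxwell operator is skew-adjoint on $H^s,$ and it is coupled with the two Euler equations only through linear and bilinear terms of order zero. Existence, uniqueness and continuation of solutions bounded in $H^s$ thus follow from the energy method of \cite[Chap.~3]{MB}. Identity \eqref{energy} is obtained by testing the equations with $U.$ The usual tame product and commutator estimates give, for $M:=\|(u,\sqrt\eps\,v,E,B)\|_{H^s},$
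$$M'\leq C\bigl(1+\|(u,v,B,\nabla u,\nabla v)\|_{L^\infty}\bigr)M.$$
Criterion \eqref{bkm} then follows from \eqref{energy} and from the logarithmic inequality
$$\|f\|_{W^{1,\infty}}\leq C\bigl(1+\|f\|_{L^2}+\|\nabla\times f\|_{L^\infty}\log(e+\|f\|_{H^3})\bigr),$$
which is valid for divergence free $f.$

Finally, let $O$ be an orthogonal matrix that fixes $e_z.$ The system is invariant if one replaces $f$ by $O^Tf(O\,\cdot)$ for $f=u,v,E,$ and $B$ by $(\det O)\,O^TB(O\,\cdot).$ Condition \eqref{sym} means that $U$ is fixed by all these transformations, so it is preserved by uniqueness.
\end{proof}

Away from the axis, axisymmetric fields obey the two-dimensional Gagliardo--Nirenberg inequality: if $f$ is poloidal or toroidal and $2\leq p<\infty,$ then
\begin{equation}\label{GN}
\|f\|_{L^p(r\geq1)}\leq C\|f\|_{L^2}^{2/p}\|f\|_{H^1}^{1-2/p}.
\end{equation}
To see this, apply the inequality in $\R^2$ to the function $(r,z)\mapsto\psi(r)r^{1/2}|f|,$ where $\psi$ is smooth, vanishes for $r\leq1/2$ and equals $1$ for $r\geq1.$

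\begin{lemma}
Let $f\in H^3$ be poloidal and divergence free, and let $g:=|[\nabla\times f]|.$ Then, with $\ell(r)=1+\max(0,-\log r),$
\begin{align}
|f^r|/r&\leq C\|g\|_{L^{3,1}},\label{BS1}\\
|f^r|/r&\leq C\bigl(\|g\|_{L^2}+\|g\|_{L^3}\bigr)\,\ell(r)^{2/3}.\label{BS2}
\end{align}
\end{lemma}

\begin{proof}
We use the following pointwise bound, which goes back to Shirota and Yanagisawa \cite{SY} (see also \cite{AHK}):
$$\frac{|f^r(x)|}r\leq C\int_{\R^3}\frac{g(y)}{|x-y|^2}\,dy.$$
As $|x|^{-2}$ belongs to $L^{3/2,\infty},$ it implies \eqref{BS1}.

To get \eqref{BS2}, we split the integral into three parts. By H\"older's inequality, the region $|x-y|\geq1$ contributes at most $C\|g\|_{L^2},$ and the region $r/2\leq|x-y|\leq1$ at most $C\|g\|_{L^3}\ell(r)^{2/3}.$ Next, let $\rho\leq r/2.$ The ball $B(x,\rho)$ has at least $r/(C\rho)$ pairwise disjoint images under rotations about the axis, and $g$ is invariant under these rotations. Hence
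$$\rho^{-2}\int_{B(x,\rho)}g\,dy\leq C\|g\|_{L^3(B(x,\rho))}\leq C(\rho/r)^{1/3}\|g\|_{L^3}.$$
Summing over $\rho=2^{-n}r$ with $n\geq1$ shows that the region $|x-y|\leq r/2$ contributes at most $C\|g\|_{L^3}.$
\end{proof}

Our last lemma concerns the space $Y$ defined in \eqref{Y}. Its second part rests on the Lusin--Lipschitz estimate for flows of Crippa and De Lellis \cite{CDL}. That this estimate propagates regularity of logarithmic order is known, see in particular Bru\`e and Nguyen \cite{BN}. We give a proof because we need a version for unbounded functions.

\begin{lemma}\label{L:flow}
{\rm(i)} We have $H^{1/2}\hookrightarrow Y\hookrightarrow B^0_{2,1},$ and multiplication by a bounded Lipschitz function is continuous on $Y.$

{\rm(ii)} Let $I$ be a compact interval, and let $b\in\cC(I;H^3)$ be a divergence free vector field with $\|\nabla b\|_{L^1(I;L^4)}\leq K.$ Let $\Phi$ be the flow map of $b$ between any two times of $I.$ Then $\|f\circ\Phi\|_Y\leq C_K\|f\|_Y,$ where $C_K$ depends only on $K.$
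\end{lemma}

\begin{proof}
For $0<\delta<1/2,$ let $f_\delta$ be the convolution of $f$ with a standard mollifier supported in $B(0,\delta).$ Then
\begin{equation}\label{moll}
\|f-f_\delta\|_{L^2}\leq|\log\delta|^{-2/3}\|f\|_Y\andf\|\nabla f_\delta\|_{L^2}\leq C\delta^{-1}\|f\|_{L^2}.
\end{equation}

(i) The first embedding follows from $H^{1/2}\hookrightarrow L^3$ and from the inequality $\|f(\cdot+h)-f\|_{L^2}\leq C|h|^{1/2}\|f\|_{H^{1/2}}.$ The statement on products is immediate.

For the second embedding, note that the Fourier transform of the mollifier is at most $1/2$ in modulus for $|\xi|\geq C/\delta.$ Applying \eqref{moll} with $\delta$ of order $2^{-n}$ thus gives, for all $n\geq1,$
$$\sum_{j\geq n}\|\Delta_jf\|_{L^2}^2\leq Cn^{-4/3}\|f\|_Y^2.$$
By the Cauchy--Schwarz inequality, $\sum_{n\leq j<2n}\|\Delta_jf\|_{L^2}\leq Cn^{-1/6}\|f\|_Y.$ The right-hand side is summable when $n$ runs over the powers of $2.$

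(ii) The $L^2$ and $L^3$ norms are preserved by $\Phi,$ so it suffices to estimate the increments of $f\circ\Phi$ for $|h|<1/4.$ Let $\mathcal M$ be the Hardy--Littlewood maximal operator. Every $\cC^1$ function $F$ satisfies
\begin{equation}\label{haj}
|F(x)-F(y)|\leq C|x-y|\bigl(\mathcal M|\nabla F|(x)+\mathcal M|\nabla F|(y)\bigr).
\end{equation}
Let $\Phi_\tau(x)$ be the trajectory joining $x$ to $\Phi(x).$ Applying \eqref{haj} to $b(\tau)$ and integrating in time, we obtain
$$|\Phi(x)-\Phi(y)|\leq|x-y|\,e^{G(x)+G(y)},\qquad G(x):=C\int_I\mathcal M|\nabla b|(\tau,\Phi_\tau(x))\,d\tau.$$
Since the flow preserves measure, the maximal theorem gives $\|G\|_{L^4}\leq CK.$

Let $L:=|\log|h||$ and $\delta:=|h|^{1/2}.$ Let $A$ be the set of points $x$ such that $G(x)>L/8$ or $G(x+h)>L/8.$ Then $|A|\leq CK^4L^{-4}.$ We estimate the increment in three pieces.

First, by \eqref{moll}, replacing $f$ with $f_\delta$ changes the increment by at most $CL^{-2/3}\|f\|_Y$ in $L^2.$ Second, H\"older's inequality gives
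$$\|f_\delta\circ\Phi(\cdot+h)-f_\delta\circ\Phi\|_{L^2(A)}\leq2|A|^{1/6}\|f\|_{L^3}\leq C_KL^{-2/3}\|f\|_Y.$$
Third, $|\Phi(x+h)-\Phi(x)|\leq|h|^{3/4}$ if $x\notin A.$ So \eqref{haj} for $F=f_\delta,$ the maximal theorem and \eqref{moll} yield
$$\|f_\delta\circ\Phi(\cdot+h)-f_\delta\circ\Phi\|_{L^2(\R^3\setminus A)}\leq C|h|^{3/4}\|\nabla f_\delta\|_{L^2}\leq C|h|^{1/4}\|f\|_{L^2}.$$
As $|h|^{1/4}\leq CL^{-2/3},$ the proof is complete.
\end{proof}

\end{document}
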